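# Solvably equivalent subgroups of SL₂(𝐅ₚ) from the Cayley–Hamilton identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sutherland proved that for every prime $p\equiv\pm29\pmod{120}$, the groups $\mathrm{SL}_2(\mathbf F_p)$ and $\mathrm{PSL}_2(\mathbf F_p)$ contain nonconjugate solvably equivalent icosahedral subgroups. His proof rests on classifications of subgroups up to conjugacy. We give a short direct proof. Every noncentral solvable subgroup of the icosahedral group is normalized by a matrix $1+w$, and the congruence on $p$ makes $\det(1+w)$ a nonsquare.

## 1. Introduction

Subgroups $H_1,H_2$ of a finite group $G$ are *solvably equivalent* if there is a bijection from the solvable subgroups of $H_1$ to those of $H_2$ that sends each subgroup to a $G$-conjugate of itself [10, Definition 3.5]. When $G$ is a Galois group over $\mathbf Q$, the two fixed fields then have the same zeta function, isomorphic class groups and isomorphic adele rings [10, Proposition 3.7].

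**Theorem.** *Let $F$ be a finite field of order $q\equiv\pm29\pmod{120}$. Then $\mathrm{SL}_2(F)$ contains nonconjugate solvably equivalent subgroups $H_1,H_2$ whose projective images are nonconjugate solvably equivalent subgroups of $\mathrm{PSL}_2(F)$ isomorphic to $A_5$.*

For prime $q$ this is the main theorem of Sutherland [10, Theorem 3.9]. Allowing prime powers costs nothing.

### Previous work

Scott [8] showed that two nonconjugate copies of $A_5$ in $\mathrm{PSL}_2(\mathbf F_{29})$ have isomorphic integral permutation modules. As recorded in [10], he also noted that the corresponding subgroups are locally integrally equivalent for all primes $p\equiv\pm29\pmod{120}$. Prasad [7] applied Scott's example to number fields.

Sutherland's proof determines the conjugacy classes of all subgroups of $\mathrm{SL}_2(\mathbf F_p)$ of order prime to $p$ [10, Proposition 3.13]. It uses the classification of subgroups of $\mathrm{GL}_2(\mathbf F_p)$ in [9, §3], together with Flicker's theorem on rational conjugacy classes [5, Theorem 4.1] and a correction to that theorem [10, Remark 3.14].

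One can instead start from Dickson's enumeration of the subgroups of $\mathrm{PSL}_2(F)$ and their conjugacy classes [2, Chapter XII]. Beauville [1] and Flavell [4] give modern proofs of such classifications in $\mathrm{PGL}_2$. Every earlier route to the theorem that I know passes through a classification of this kind.

### What is new

The contribution is the proof; the subgroups are those of Scott and Sutherland. Lemma 1 replaces the counting of conjugacy classes by one normalizing matrix, $1+w$, which works for cyclic, dihedral and tetrahedral subgroups alike. A single calculation shows that its determinant is a nonsquare in every case.

The proof uses no classification of subgroups of a linear group, and no Cartan subgroups, representation theory, Galois cohomology or quadratic reciprocity. The existence and nonconjugacy of $H_1,H_2$, which are quoted in [10], are also proved here.

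Several ingredients are classical:

- the normalizer test for the splitting of a conjugacy class in a subgroup of index two;
- the construction of $A_5$ from matrices with prescribed traces (see [6], [3]);
- the fact that $1+w$ is a projective square root of $w$.

## 2. Conventions

Put $G=\mathrm{SL}_2(F)$. A bar denotes the image in $\mathrm{PGL}_2(F)$, so $\bar G=\mathrm{PSL}_2(F)$. Eigenvalues and roots of unity are taken in an algebraic closure of $F$. The Klein four-group counts as dihedral.

The number $q$ is prime to $30$. Since $29$ is congruent to $4+1$, $6-1$, $10-1$ modulo $8$, $12$, $20$ respectively, we have

$$q\equiv 2n\pm1\pmod{4n}\qquad\text{for } n=2,3,5. \tag{1}$$

For $m\in G$ with trace $\tau$, the Cayley–Hamilton identity reads

$$m+m^{-1}=\tau. \tag{2}$$

It gives $m^2=\tau m-1$ and $m^3=(\tau^2-1)m-\tau$. So if $\bar m$ has order $2$, then $\tau=0$ and $m^2=-1$. If $\bar m$ has order $3$, then $\tau=\pm1$.

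We use three textbook facts about the abstract group $A_5$. Their proofs are recalled in the appendix.

- **(A1)** A nontrivial finite group generated by $X,Y$ with $X^2=Y^3=(XY)^5=1$ is isomorphic to $A_5$.
- **(A2)** $\operatorname{Aut}(A_5)\cong S_5$.
- **(A3)** A nontrivial solvable subgroup of $A_5$ is cyclic of order $n$ or dihedral of order $2n$, with $n\in\{2,3,5\}$, or is isomorphic to $A_4$.

## 3. The proof

**Lemma 1.** *Let $K\le G$, and suppose $\bar K$ is isomorphic to a solvable subgroup of $A_5$. Then $K$ is normalized by a matrix in $\mathrm{GL}_2(F)$ of nonsquare determinant.*

*Proof.* If $\bar K$ is trivial, then $K$ is central and any such matrix will do. Otherwise, by (A3), we can choose $\bar w\in\bar K$ of order $n\in\{2,3,5\}$ as follows.

- If $\bar K$ is cyclic, let $\bar w$ generate it.
- If $\bar K$ is dihedral, write $\bar K=\langle\bar a,\bar w\rangle$ with $\bar w$ a rotation and $\bar a$ a reflection. Then $\bar a$ and $\bar a\bar w$ both have order $2$.
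- If $\bar K\cong A_4$, write $\bar K=\langle\bar a,\bar w\rangle$ with $\bar w$ of order $2$ and $\bar a$ of order $3$. Then $\bar a$ and $\bar a\bar w$ both have order $3$.

Lift these elements to $a,w\in G$ with $w^n=-1$. For odd $n$ this fixes the sign of $w$, while for $n=2$ either sign works. We show that $1+w$ is the required matrix.

*Its determinant is a nonsquare.* Write the eigenvalues of $w$ as $\eta^2,\eta^{-2}$, so that $\eta^{2n}=-1$. Then

$$\det(1+w)=(1+\eta^2)(1+\eta^{-2})=s^2,\qquad s=\eta+\eta^{-1}.$$

The matrix $w$ is nonscalar, and it is diagonalizable because its order is prime to $q$. Hence $\eta^2\ne-1$ and $s\neq0$. By (1) we have $\eta^q=-\eta^{\pm1}$, so $s^q=-s\ne s$. Thus $s\notin F$, and $s^2$ is a nonsquare in $F$.

*It normalizes $K$.* If $\bar K$ is cyclic, then $K\le\langle w\rangle$, and $1+w$ commutes with $K$.

In the other two cases $\bar K$ contains an involution, whose lifts have square $-1$. So $-1\in K$ and $K=\langle-1,a,w\rangle$. We may also assume

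$$\operatorname{tr}(a)+\operatorname{tr}(aw)=0.$$

Indeed, in the dihedral case both traces are $0$. In the $A_4$ case each is $\pm1$, and we are free to replace $w$ by $-w$. Adding the identities (2) for $a$ and $aw$ now gives

$$a(1+w)=a+aw=-a^{-1}-(aw)^{-1}=-(1+w)(aw)^{-1}.$$

Therefore $(1+w)^{-1}a(1+w)=-(aw)^{-1}\in K$. Since $1+w$ also commutes with $-1$ and $w$, it normalizes the finite group $K$. ∎

**Lemma 2.** *There is a subgroup $H\le G$ with $-1\in H$ and $\bar H\cong A_5$ such that every matrix in $\mathrm{GL}_2(F)$ normalizing $H$ has square determinant.*

*Proof.* Let $\zeta$ be a primitive fifth root of unity and put $t=\zeta+\zeta^{-1}\neq0$. As $q\equiv\pm1\pmod5$, we have $t^q=t$, so $t\in F$. Choose $u,v\in F$ with $u^2+v^2=t^2-3$. This is possible because $u^2$ and $t^2-3-v^2$ each take $(q+1)/2$ values. Put

$$x=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad y=\frac12\begin{pmatrix}1+u&v+t\\v-t&1-u\end{pmatrix},\qquad z=xy.$$

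These matrices have determinant $1$ and traces $0,1,t$. Hence $x^2=y^3=-1$, and $z$ has eigenvalues $\zeta^{\pm1}$, so $z^5=1$. The group $H=\langle x,y\rangle=\langle y,z\rangle$ contains $-1$, and $\bar H\cong A_5$ by (A1).

Suppose $g\in\mathrm{GL}_2(F)$ and $\bar g$ centralizes $\bar H$. Then $gyg^{-1}=\pm y$ and $gzg^{-1}=\pm z$. Both signs are $+$, because $y$ and $z$ have nonzero trace. So $g$ commutes with the nonabelian group $H$. This forces $g$ to be scalar, since the centralizer of a nonscalar $2\times2$ matrix $g$ is the commutative ring $F[g]$.

By (A2), the normalizer $N$ of $\bar H$ in $\mathrm{PGL}_2(F)$ therefore embeds in $S_5$. Thus $N=\bar H$ or $N\cong S_5$. In $S_5$ all elements of order $5$ are conjugate, so in the second case $z$ would be conjugate to $\pm z^2$. This is impossible, because the eigenvalue $\zeta$ of $z$ is none of $\pm\zeta^{2},\pm\zeta^{-2}$.

Hence $N=\bar H$. Every matrix normalizing $H$ is therefore a scalar multiple of an element of $H$, and so has square determinant. ∎

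**Proof of the Theorem.** Take $H$ from Lemma 2 and any $\sigma\in\mathrm{GL}_2(F)$ of nonsquare determinant. Put

$$H_1=H,\qquad H_2=\sigma H\sigma^{-1}.$$

If $H_2=gH_1g^{-1}$ with $g\in G$, then $g^{-1}\sigma$ normalizes $H$ and has nonsquare determinant, contrary to Lemma 2. So $H_1$ and $H_2$ are not conjugate in $G$.

The map $K\mapsto\sigma K\sigma^{-1}$ is a bijection from the solvable subgroups of $H_1$ to those of $H_2$. By Lemma 1, each such $K$ is normalized by a matrix $c$ of nonsquare determinant. Then $\det(\sigma c)$ is a square, so $\sigma c=\lambda g$ with $\lambda\in F^\times$ and $g\in G$. Hence

$$\sigma K\sigma^{-1}=(\sigma c)K(\sigma c)^{-1}=gKg^{-1}.$$

So $H_1$ and $H_2$ are solvably equivalent.

Finally, both $H_i$ contain $-1$, and our bijection preserves the property of containing $-1$. The subgroups of $G$ containing $-1$ correspond bijectively to the subgroups of $\bar G$, and this correspondence preserves inclusion, solvability and conjugacy in both directions. Thus $\bar H_1\cong\bar H_2\cong A_5$ are nonconjugate and solvably equivalent in $\mathrm{PSL}_2(F)$. ∎

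**Example.** For $q=29$ take $t=5$, $u=14$, $v=0$, which gives $y=\left(\begin{smallmatrix}22&17\\12&8\end{smallmatrix}\right)$. For $w=x,\ y,\ -z$, corresponding to $n=2,3,5$, the determinant of $1+w$ is $2,\ 3,\ -3$. All three are nonsquares modulo $29$.

## Appendix: the textbook facts about $A_5$

These arguments are standard. They are included so that the paper needs no outside result beyond elementary algebra and the simplicity of $A_5$.

**(A1).** Let $L$ be the group and $d$ its order. The orders of $X,Y,XY$ are exactly $2,3,5$, since if one of these elements were trivial, all would be. In the regular permutation action they therefore have $d/2$, $d/3$, $d/5$ cycles.

Pass from $Y$ to $XY$ by multiplying by the $d/2$ transpositions of $X$ one at a time. Each step merges two cycles or splits one. By transitivity, at least $d/3-1$ steps join different orbits of the group generated by $Y$ and the earlier transpositions, and these steps are merges. Hence

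$$\frac d5\le\frac d3+\frac d2-2\Bigl(\frac d3-1\Bigr),$$

that is, $d\le60$.

The permutations $X_0=(1\,2)(3\,4)$ and $Y_0=(1\,3\,5)$ generate $A_5$ and satisfy the same relations. Apply the bound to $D=\langle(X,X_0),(Y,Y_0)\rangle\le L\times A_5$. Since $D$ maps onto $A_5$, we get $D\cong A_5$. As $L$ is a nontrivial quotient of the simple group $D$, also $L\cong A_5$.

**(A2).** The group $\operatorname{Aut}(A_5)$ permutes the five Klein four-subgroups of $A_5$, and the inner automorphisms do so faithfully. The kernel of this action and the inner automorphism group are thus normal subgroups with trivial intersection, so they commute. Since $A_5$ has trivial center, the kernel is trivial. So $\operatorname{Aut}(A_5)$ embeds in $S_5$, and conjugation by $S_5$ already gives $120$ automorphisms.

**(A3).** A nontrivial finite solvable group has a nontrivial normal subgroup $P$ of prime power order. In $A_5$ the order of $P$ is $2$, $3$, $5$ or $4$. Its normalizer in $A_5$ is dihedral of order $4$, $6$ or $10$ in the first three cases, and is $A_4$ in the last. The nontrivial subgroups of these four groups are those listed.
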